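# A geometric series for the generalized inverse on a boundary groupoid

Claude

*Autonomous unpublished manuscript*

**Abstract.** B. K. So showed that parametrices and generalized inverses of Fredholm elliptic operators on certain boundary groupoids lie in a calculus of exponentially decaying kernels. We give a short proof by writing the generalized inverse as a single geometric series of compactly supported kernels. This needs no extension property, growth condition or degeneracy condition. So's asymptotic expansions follow under his smooth extension property. A separate example shows that this last hypothesis cannot be dropped, which disproves his conjecture that it always holds.

## 1. Setting and results

### Setting

Let $\mathcal G\rightrightarrows M$ be a Hausdorff Lie groupoid with source $\mathbf s$, target $\mathbf t$, compact base, and connected fibres $\mathcal G_x=\mathbf s^{-1}(x)$. Assume that $\mathcal G$ restricts to the pair groupoid over a dense open invariant set $M_0$. Then $M_0\times M_0$ is dense in $\mathcal G$. This includes the boundary groupoids of [So].

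A metric on the Lie algebroid makes each fibre a complete manifold of bounded geometry, uniformly in $x$. For $x\in M_0$ we identify $\mathcal G_x$ with $M_0$. The length $\ell(g)=d(g,1_{\mathbf s(g)})$ is subadditive and bounded on compact sets.

The letter $D$ denotes a finite product of left and right invariant vector fields. On $M_0\times M_0$ it has the form $D'_yD''_x$. Let $\mathcal E$ be the space of functions $\kappa$ on $\mathcal G$ such that every $D\kappa$ exists, is continuous, and satisfies
$$|D\kappa|\le C_D\,e^{-\varepsilon\ell},$$
with $\varepsilon>0$ independent of $D$.

This is So's exponentially decaying calculus $\Psi^{-\infty}_{\bullet;\mathbf 0}$. His covariant derivatives give equivalent bounds because $M$ is compact. The invariant fields span the tangent spaces of each stratum, so $\kappa$ is smooth there. Continuity of the derivatives is automatic in his class, since they are uniform limits of difference quotients.

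Write $\Psi^m$ for the uniformly supported classical operators of order $m$. We use two basic facts.

* These operators form a filtered $*$-algebra with ideal $\Psi^{-\infty}=C_c^\infty(\mathcal G)$. Elliptic operators are invertible modulo this ideal [NWX].
* On each fibre, $P\in\Psi^m$ is bounded $H^s\to H^{s-m}$. These Sobolev spaces have the usual duality, interpolation and embedding properties [LN, Sh].

Unless a fibre is specified, operators act on $M_0$; this is the vector representation. We treat scalar operators. The proofs are the same for Hermitian bundles.

Let $P\in\Psi^m$ be elliptic, and let $\Pi,\Pi'$ be the $L^2$-orthogonal projections onto $\ker P$ and $\ker P^*$. If $R\in\Psi^{-\infty}$ is the error of a left parametrix, then $R=1$ on $\ker P$. Hence the kernel is the same in every $H^s$, and $\Pi=R\Pi R^*$ is bounded between any two Sobolev spaces. If $P:H^m\to L^2$ has closed range, its *generalized inverse* is the bounded map $P^\dagger:L^2\to H^m$ with
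$$P^\dagger P=1-\Pi,\qquad PP^\dagger=1-\Pi',\qquad P^\dagger\Pi'=0 .$$

### The main theorem

**Theorem 1.** *Let $P\in\Psi^m$ be elliptic, and suppose that $P:H^m\to L^2$ has closed range. Then $\Pi,\Pi'\in\mathcal E$, and $P^\dagger$ is the vector representation of*
$$\Theta=X+K,\qquad X\in\Psi^{-m},\quad K\in\mathcal E .$$
*The identities $\Theta P=1-\Pi$ and $P\Theta=1-\Pi'$ hold on $C_c^\infty(\mathcal G_x)$ for every $x\in M$.*

### Behaviour at the boundary

A boundary groupoid has finitely many orbits $M_0,\dots,M_r$, and the sets $\bar M_k=M_k\cup\dots\cup M_r$ are closed. Put $\bar{\mathcal G}_k=\mathbf s^{-1}(\bar M_k)$. Let $\rho_k$ be the distance to $\bar M_k$ in a smooth metric on $M$, and put $\hat\rho_k=\rho_k\circ\mathbf s+\rho_k\circ\mathbf t$.

*Polynomial growth* means that balls in the fibres have volume bounded by a fixed polynomial in the radius. From So's *uniform degeneracy* we use only that $1/\rho_1$ is Lipschitz on $(M_0,d)$.

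Let $\mathcal V_k$ consist of the $\kappa\in\mathcal E$ for which there is $\lambda>0$ with $|D\kappa|\le C_D\hat\rho_k^\lambda$ for all $D$. Let $\mathcal F_k$ consist of those for which this holds for every $\lambda$, and put $\mathcal F_{r+1}=\mathcal E$. Taking geometric means combines such bounds with each other and with exponential decay. So in So's notation,
$$\mathcal F_k=\Psi^{-\infty}_{\bullet;\mathbf 0_{k-1},\infty},\qquad \mathcal V_k\cap\mathcal F_{k+1}=\bigcup_{\lambda>0}\Psi^{-\infty}_{\bullet;\mathbf 0_{k-1},\lambda,\infty}.$$

**Theorem 2.** *Let $\mathcal G$ be a boundary groupoid and let $P\in\Psi^m$ be elliptic.*

(a) *If $P$ is Fredholm, then $\Pi,\Pi'$ vanish off $M_0\times M_0$. If $\mathcal G$ is also uniformly degenerate, they lie in $\mathcal F_1$ and are Schwartz kernels.*

(b) *If $\mathcal G$ has polynomial growth and $P_x:H^m\to L^2$ is invertible for all $x\notin M_0$, then $P$ is Fredholm.*

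Say that a kernel *has an expansion at the $k$-th stratum* if it equals $\psi+\chi$, where $\psi\in C^\infty(\mathcal G)\cap\mathcal F_{k+1}$, and $\chi\in\mathcal V_k\cap\mathcal F_{k+1}$ is smooth off $\bar{\mathcal G}_k$. This is a series $\sum_i\psi_i^{(k)}$ as in [So, Definition 3.19], with all terms after the second equal to zero. That definition imposes no homogeneity on the terms.

So's *smooth extension property* [So, Definition 4.1], with strata indexed as in his Definition 3.19, implies the following.

> **(SE)** Let $1\le k\le r$, $P\in\Psi^m$, $\kappa\in C_c^\infty(\mathcal G)$ and $\varphi\in\mathcal F_{k+1}$. Let $\varphi_0$ be a sum of kernels with expansions at strata $j>k$. If $P(\varphi_0+\varphi)=\kappa$ on $\bar{\mathcal G}_k$, then $\kappa-P(\varphi_0+\psi)\in\mathcal V_k$ for some $\psi\in C^\infty(\mathcal G)\cap\mathcal F_{k+1}$.

**Theorem 3.** *Let $\mathcal G$ be a uniformly degenerate boundary groupoid of polynomial growth, and let $P$ be elliptic and Fredholm.*

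(a) *If $\varphi\in\mathcal E$ and $1-P(X+\varphi)\in\mathcal V_k$, then $K-\varphi\in\mathcal V_k$.*

(b) *If (SE) holds, then $K=\varphi^{(1)}+\dots+\varphi^{(r)}$, where $\varphi^{(k)}$ has an expansion at the $k$-th stratum.*

### Previous results and what is new

Shubin [Sh] proved exponential decay of inverses on a single manifold of bounded geometry. Lauter, Monthubert and Nistor [LMN] constructed spectrally invariant algebras of kernels with faster than polynomial decay on groupoids of polynomial growth. So treated the Bruhat sphere in [So0] and boundary groupoids in [So]. I know of no later simplification of his proof.

Following Mazzeo [Ma], So inverts on the deepest stratum and applies Shubin's theorem. He extends that inverse to $\mathcal G$, improves the error in a weighted calculus, and repeats on the next stratum. The extension step is a hypothesis, which his Appendix B addresses for $r=1$ and nilpotent isotropy. His conclusions are recovered as follows.

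| Result in [So] | Here |
|---|---|
| Theorem 4.11: generalized inverse | Theorem 1 |
| Theorem 4.9: inverse | Theorem 1 with $\Pi=\Pi'=0$, and Theorem 3 |
| Theorem 4.5, Lemma 4.6: parametrices with compact or flat error | Theorem 2, with parametrix $\Theta$ |
| The expansions constructed inductively in Theorem 4.13 | Theorem 3(b), and its restriction to $\bar{\mathcal G}_k$ |

Two of his statements need comment.

* Theorem 4.11 is printed with the space $\Psi^{-m}+\{\text{Schwartz kernels}\}$, but its proof also has a summand in $\mathcal E$. That summand is necessary: a boundary inverse such as $(1-\partial_t^2)^{-1}$ is not compactly supported. Theorem 1 shows that the separate Schwartz summand is unnecessary.
* In the proof of Theorem 4.9 the leading term is the kernel supplied by the extension hypothesis. Only the smooth extension property asserts that this kernel is smooth on $\mathcal G$. Theorem 3(a) shows that any such kernel is a leading term. I claim a smooth leading term only under (SE).

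The new point is the direct proof of Theorem 1 in Section 2. It extends nothing from the boundary and uses neither Shubin's decay theorem, a weighted calculus, nor induction over strata. The example in Section 5 is also new, and is not used in the proofs.

Deducing decay from polynomial approximation is the idea of Demko, Moss and Smith for band matrices [DMS]; see [STA] for generalized inverses. Estimate (2) below is the familiar semi-ideal estimate [Ma, LMN]. Theorem 2(b) is known [LN]; we reprove it by Hulanicki's volume argument [Hu].

## 2. Proof of Theorem 1

Put $\Delta=P^*P$. Choose $Q\in\Psi^{-2m}$ with $R=1-Q\Delta\in\Psi^{-\infty}$, and set
$$B=(1-R)^*(1-R)+R^*\Delta R .$$
Then $B$ is self-adjoint and $1-B\in\Psi^{-\infty}$. Also $B\in\Psi^{-2m}\Delta$, because $1-R=Q\Delta$ and $\Delta R=(1-\Delta Q)\Delta$. In particular $B$ vanishes on $\ker P$.

**Lemma 4.** *Suppose that on some fibre $P:H^s\to H^{s-m}$ has closed range for some $s$. Then on that fibre $B\ge a>0$ on $(\ker P)^\perp\subset L^2$.*

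*Proof.* Otherwise there are unit vectors $u_j\perp\ker P$ such that, with $w_j=Ru_j$,
$$\langle Bu_j,u_j\rangle=\|u_j-w_j\|^2+\|Pw_j\|^2\to0 .$$
The $w_j$ are bounded in every Sobolev space. By interpolation, a sequence with this property that tends to zero in one Sobolev space does so in all.

Thus $Pw_j\to0$ in $H^{s-m}$. The closed range gives $(1-\Pi)w_j\to0$ in $H^s$, hence in $L^2$. Then $u_j=(1-\Pi)u_j\to0$, a contradiction. ∎

**Step 1: the series.** Apply the lemma on $M_0$. Take $b>\|B\|$, and take $N$ so large that $|(1-t)(1-t/b)^N|\le\frac12$ on $[a,b]$. Define
$$S=(1-B)(1-B/b)^N\in C_c^\infty(\mathcal G).$$
The spectral theorem gives
$$S\Pi=\Pi S=\Pi,\qquad \|S^n-\Pi\|\le2^{-n}\quad(n\ge0).\tag{1}$$

Since $1-S$ is a polynomial in $B$ without constant term, $1-S=WP^*P$ with $W\in\Psi^{-2m}$. Put $X=WP^*$. Then $XP=1-S$ and $X\Pi'=0$, so
$$X=XPP^\dagger=(1-S)P^\dagger .$$
Hence $\Pi X=0$ and $\sum_{j<n}S^jX=P^\dagger-S^nP^\dagger$. As $\Pi P^\dagger=0$, the last term equals $(S^{n-1}-\Pi)SP^\dagger$, which tends to zero by (1). Therefore
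$$P^\dagger=X+\sum_{n\ge0}S^n(SX),\qquad \Pi=S+\sum_{n\ge0}S^n(S^2-S).$$
Both series have the form $\sum S^nh$ with $h\in C_c^\infty(\mathcal G)$ and $\Pi h=0$.

**Step 2: every such series lies in $\mathcal E$.** Let $f,h\in C_c^\infty(\mathcal G)$, and let $T$ be bounded on $L^2$ of a fibre. The rows of $f$ and the columns of $h$ are uniformly bounded and supported in balls of fixed radius. Their $L^2$ norms are therefore uniformly bounded, and Cauchy–Schwarz gives
$$\sup|\text{kernel of }fTh|\le C_{f,h}\|T\|.\tag{2}$$

If $\Pi h=0$ and $n\ge1$, then $S^nh=S(S^{n-1}-\Pi)h$. A derivative $D=D'_yD''_x$ falls on the two outer factors, which remain in $C_c^\infty(\mathcal G)$. By (1) and (2),
$$|D(S^nh)|\le C_D2^{-n}\tag{3}$$
on $M_0\times M_0$. But $S^nh$ is smooth on $\mathcal G$, so (3) holds on all of $\mathcal G$ by density. The series and all its $D$-derivatives therefore converge uniformly on $\mathcal G$.

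Choose $L>0$ with $\ell\le L$ on the supports of $S$ and $h$. Then $S^nh$ vanishes where $\ell>(n+1)L$, and so do its $D$-derivatives. Hence
$$\Big|D\sum_nS^nh\,(g)\Big|\le C_D\sum_{n+1\ge\ell(g)/L}2^{-n}\le4C_D\,2^{-\ell(g)/L}.$$
Thus $K=\sum S^n(SX)$ and $\Pi$ lie in $\mathcal E$. The adjoint $P^*:L^2\to H^{-m}$ also has closed range, so the argument for $\Pi$ gives $\Pi'\in\mathcal E$.

**Step 3: the other fibres.** The identity $\sum_{j<n}S^jXP=1-S^n$ holds on every fibre. Its limit is $\Theta P=1-\Pi$.

Using $PS$ as the left factor in (2), we see that $PK=\sum PS^n(SX)$ converges uniformly on $\mathcal G$. Also $PX-1\in\Psi^{-\infty}$, since $X$ is a parametrix. So $P\Theta-1+\Pi'$ is a continuous kernel. It vanishes on $M_0\times M_0$, hence everywhere. ∎

## 3. Proof of Theorem 2

**(a)** Fix $o\in M_0$ and an orthonormal basis $(u_i)$ of the finite-dimensional space $\ker P$. Then $\Pi(y,x)=\sum u_i(y)\overline{u_i(x)}$. By linear independence, each $u_i$ is a finite combination of columns $\Pi(\cdot,x_j)$. Theorem 1 gives $|D'u_i(y)|\le Ce^{-\varepsilon d(y,o)}$, and therefore
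$$|D\Pi(y,x)|\le C_De^{-\varepsilon d(y,o)-\varepsilon d(x,o)} .$$
By completeness, $d(x,o)\to\infty$ as $x$ approaches $M\setminus M_0$. So $\Pi$ vanishes off $M_0\times M_0$.

In the uniformly degenerate case, $1/\rho_1(x)\le C(1+d(x,o))$. The bound is then $O(\rho_1(y)^N\rho_1(x)^N)$ for every $N$, which is the Schwartz condition and gives $\Pi\in\mathcal F_1$. The same argument applies to $\Pi'$.

**(b)** There are finitely many fibres up to right translation. By Lemma 4 we can choose $b,N$ in the definition of $S$ so that $\|S_x\|\le\frac12$ for all $x\notin M_0$. By (2) and polynomial growth, for these $x$,
$$I_n(x):=\int_{\mathcal G_x}|S^n|\le Cn^C2^{-n}.$$
Fix $n$ making the right side less than $\frac12$, and put $f=S^n$. Since $I_n$ is continuous on $M$, the set $\{I_n\ge\frac12\}$ is a compact subset of $M_0$. Let $\theta$ be the indicator function of its complement.

The kernel $f$ is Hermitian, so Schur's test gives $\|\theta f\theta\|\le\frac12$. The kernel of $f-\theta f\theta$ is bounded and compactly supported in $M_0\times M_0$, so it defines a compact operator. Thus $1-f$ has an inverse $T$ modulo compact operators on $L^2$, and $1+f+fTf$ is such an inverse on $H^m$.

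Since $1-f\in\Psi^{-m}P$, the operator $P$ has a left inverse modulo compact operators. So it has closed range and finite-dimensional kernel. The same argument for $P^*$ shows that the cokernel is finite-dimensional. ∎

## 4. Proof of Theorem 3

A unit-speed path in a fibre projects under $\mathbf t$ to a trajectory of a time-dependent vector field. This field can be taken to be a bounded combination of finitely many fixed fields in the image of the anchor. Its flow preserves $\bar M_k$ and is $e^{\omega t}$-Lipschitz on $M$, for a fixed $\omega$. Hence
$$\rho_k(\mathbf t g)\le e^{\omega\ell(g)}\rho_k(\mathbf s g).\tag{4}$$
Taking a weighted geometric mean with the bound defining $\mathcal E$, we find that each $\kappa\in\mathcal V_k$ satisfies
$$|D\kappa(y,x)|\le C_De^{-\varepsilon d(y,x)}\rho_k(x)^\lambda\tag{5}$$
for some $\varepsilon,\lambda>0$.

**(a)** Put $\kappa=K-\varphi\in\mathcal E$. By Theorem 2(a),
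$$P\kappa=1-P(X+\varphi)-\Pi'\in\mathcal V_k .$$
For $x\in M_0$ let $u=D''\kappa(\cdot,x)$. By polynomial growth, $u$ lies in every $H^s$, and (5) gives $\|Pu\|_{H^s}\le C\rho_k(x)^\lambda$.

By Section 3 and (4),
$$|u_i(y)|\le C\rho_k(y)^\lambda\le Ce^{\lambda\omega d(y,x)}\rho_k(x)^\lambda .$$
Decrease $\lambda$ so that $\lambda\omega$ is less than the decay rate of $\kappa$. Then $|\langle u,u_i\rangle|\le C\rho_k(x)^\lambda$.

The operator $P^\dagger=X+SP^\dagger$ is bounded $H^s\to H^{s+m}$ for $s\ge0$. So $u=P^\dagger Pu+\Pi u$ is $O(\rho_k(x)^\lambda)$ in every Sobolev norm. Sobolev embedding and density give $\kappa\in\mathcal V_k$.

**(b)** We descend on $k$. Suppose that $\varphi_0=\sum_{j>k}\varphi^{(j)}$ has been found with $K-\varphi_0\in\mathcal F_{k+1}$. For $k=r$ take $\varphi_0=0$.

On $\bar{\mathcal G}_k$ we have $PK=1-PX$. So (SE) and part (a) give $\psi\in C^\infty(\mathcal G)\cap\mathcal F_{k+1}$ with
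$$\chi=K-\varphi_0-\psi\in\mathcal V_k\cap\mathcal F_{k+1}.$$
If $k=1$, then $\chi$ is smooth off $\bar{\mathcal G}_1$, and we finish with $\varphi^{(1)}=\psi+\chi$.

If $k>1$, take a smooth, locally finite partition of unity $(\theta_j)$ on $\mathcal G\setminus\bar{\mathcal G}_k$, with compact supports. By (3) there are partial sums $K_j\in C_c^\infty(\mathcal G)$ of $K$ such that
$$|D(\theta_j(K-K_j))|\le2^{-j}e^{-\ell}\min(1,\hat\rho_k)^j$$
for all products $D$ of at most $j$ fields from a fixed finite generating set. Then $E=\sum\theta_j(K-K_j)$ lies in $\mathcal F_k$, and $K-E=\sum\theta_jK_j$ is smooth off $\bar{\mathcal G}_k$.

So $\varphi^{(k)}=\psi+(\chi-E)$ has an expansion at the $k$-th stratum, and $K-\varphi_0-\varphi^{(k)}=E\in\mathcal F_k$. ∎

## 5. Complement: (SE) cannot be dropped

**Proposition 5.** *There is a uniformly degenerate boundary groupoid of polynomial growth, with $r=1$, and an invertible elliptic $P\in\Psi^0$ for which the conclusion of Theorem 3(b) fails. Hence polynomial growth does not imply the smooth extension property, contrary to [So, Conjecture 4.3].*

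*Proof.* Choose an irrational $\alpha>0$ with $\operatorname{dist}(n\alpha,\mathbb Z)\le e^{-n^2}$ for infinitely many $n$. Let $M=S^4$, with coordinates $z\in\mathbb C^2$ near a point $0$, and write $\rho=|z|$. Define
$$T=2\pi i(z_1,\alpha z_2),\qquad Y_1=z,\qquad Y_2=(-\bar z_2,\bar z_1),\qquad Y_3=iY_2,$$
$$q=|z_1|^2-|z_2|^2,\qquad Z=T+qY_1,$$
$$f=\det(Z,Y_1,Y_2,Y_3)=\pm2\pi\rho^2(|z_1|^2+\alpha|z_2|^2).$$

*The groupoid.* We have
$$[Z,fY_i]=4qfY_i+f[T,Y_i]-(Y_iq)fY_1,$$
and $\operatorname{ad}T$ kills $Y_1$ and rotates $Y_2,Y_3$. By Cramer's rule, $[fY_i,fY_j]$ is a combination of $Z,fY_1,fY_2,fY_3$ with smooth coefficients vanishing at $0$. So these four fields are a frame near $0$ for a Lie algebroid that equals $TM$ over $M_0=M\setminus\{0\}$. Declare them orthonormal.

A unit vector $V$ of the algebroid has Euclidean length at least $c\rho^5$ and satisfies $|V\rho|\le C\rho^3$. These are So's two conditions for uniform degeneracy.

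An algebroid whose anchor is injective on a dense open set is integrable [De, CF]. Since $M_0$ is simply connected, the source-simply-connected integration is $\mathcal G=(M_0\times M_0)\sqcup H$. Here $H=\mathbb R^3\rtimes\mathbb R$, with $\mathbb R$ acting by rotations.

*It is Hausdorff.* It suffices to show that if units $1_{x_j}$, with $x_j\in M_0$, converge to $h\in H$, then $h=1$. For $Y\in\operatorname{span}_{\mathbb R}(Y_1,Y_2,Y_3)$, the map $(Y,\tau,x)\mapsto\exp(fY)\exp(\tau Z)(x)$ is a local diffeomorphism along $x=0$, where it parametrizes $H$. So there are $(Y^{(j)},\tau_j)$, converging to the coordinates $(Y,\tau)$ of $h$, with
$$e^{\tau_jZ}x_j=e^{-fY^{(j)}}x_j=x_j-(fY)(x_j)+o(|x_j|^5).$$
We may assume that $x_j/|x_j|\to v$. Then $e^{\tau T}v=v$.

If $\tau\neq0$, then $v$ lies on a coordinate axis, because $\alpha$ is irrational. Since $Z\rho=q\rho$, the left side changes the radius by $\pm\tau|x_j|^3(1+o(1))$, a contradiction. So $\tau=0$, and
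$$\tau_j|x_j|^{-4}(T(v)+o(1))\to-f(v)Y(v).$$
The vectors $T(v),Y_1(v),Y_2(v),Y_3(v)$ are independent, so $Y=0$.

*It has polynomial growth.* The group $H$ is isometric to $\mathbb R^4$. On $M_0$, the function $\rho^{-2}$ is Lipschitz and the volume density near $0$ is comparable to $\rho^{-16}dz$. Consider a ball of radius $t\ge1$ about $x$. Put $\sigma=\rho(x)$ and fix a small $c>0$.

If $t\ge c\sigma^{-2}$, then $\rho^{-2}\le Ct$ on the ball, so its volume is $O(t^8)$.

Otherwise $\rho\asymp\sigma$ on the ball, and unit-speed paths satisfy $\dot z=aZ+O(\sigma^5)$ with $|a|\le1$. The linear field $T$ is skew, and $qY_1$ has derivative $O(\sigma^2)$. By Gronwall's inequality, the ball lies within Euclidean distance $Ct\sigma^5$ of an orbit segment of $Z$ of Euclidean length $Ct\sigma$. Its volume is at most $C\sigma^{-16}(t\sigma)(t\sigma^5)^3=Ct^4$.

*The operator.* Extend $Z$ to a global section. Choose $0\le u\in C_c^\infty(\mathcal G)$ that is positive on the bisection $\exp Z$ and zero on the closed set $\{h\in H:\tau(h)\le0\}$. Scale it so that the fibre integrals of $u$ and $u^*$ are at most $\frac12$.

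Then $P=1-u$ has inverse $1+K'$, where $K'=\sum_{n\ge1}u^n$ is a uniformly convergent series of convolution powers. It differs from $K$ by $X-1\in C_c^\infty(\mathcal G)$. Since $\tau:H\to\mathbb R$ is a homomorphism, $K'(1_0)=0$. An expansion would therefore give $K'(x,x)=O(\rho(x)^\lambda)$ for some $\lambda>0$.

By compactness there are $\eta,c>0$ such that $u(y',y)\ge c$ whenever $d(y,p)\le\eta$ and $d(y',e^Zp)\le\eta$ for some $p\in M_0$. Take a large $n$ with $\delta=\operatorname{dist}(n\alpha,\mathbb Z)\le e^{-n^2}$. Choose $x$ with $q(x)=0$ and $\rho(x)=\delta^{1/5}$. On the invariant cone $q=0$ we have $Z=T$, so
$$d(e^{nZ}x,x)\le C\delta\rho(x)^{-4}\le\eta .$$
In the integral for $u^n(x,x)$, restrict the $j$-th variable to the $\eta$-ball about $e^{jZ}x$. This gives $K'(x,x)\ge c_1^n$, with $c_1>0$ independent of $n$. Since $\rho(x)\le e^{-n^2/5}$, no bound $O(\rho(x)^\lambda)$ holds. ∎
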